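\documentclass[11pt,letterpaper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[A short proof of the type I rate]{A short proof of the type I
blow-up rate for the\\ subcritical semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miura, Takahashi and Zhanpeisov proved that blow-up for
$u_t=\Delta u+|u|^{p-1}u$ with $(n-2)p<n+2$ is always of type I,
with no assumption on the sign of the solution or on the convexity or
boundedness of the domain. We give a short and elementary proof.
It rests on one weighted energy inequality, which contains no boundary
term, and on the maximum principle. No monotonicity formula,
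bootstrap argument or Liouville theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Dirichlet problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
	&u_t=\Delta u+|u|^{p-1}u &&\mbox{ in }\Omega\times(0,T),\\
	&u=0 &&\mbox{ on }\partial\Omega\times(0,T),\\
	&u(\cdot,0)=u_0\in L^\infty(\Omega)
\end{aligned}
\right.
\end{equation}
in a domain $\Omega\subset\R^n$, the second line being void for
$\Omega=\R^n$. A solution that blows up at a finite time $T$ is of
type I if it grows no faster than the ODE rate $(T-t)^{-1/(p-1)}$,
and of type II otherwise. We work in the subcritical range $1<p<p_S$,
where $p_S:=(n+2)/(n-2)$ for $n\geq3$ and $p_S:=\infty$ for $n\leq2$.

The earliest type I estimates, by Weissler \cite{We85} and
Friedman--McLeod \cite{FM85}, dealt with special nonnegative solutions.
In convex domains, Giga--Kohn \cite{GK87} treated all nonnegative
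solutions for $p<p_S$, and sign-changing ones for $(3n-4)p<3n+8$.
Giga--Matsui--Sasayama \cite{GMS04,GMS04s} then reached $p<p_S$ without
a sign condition, still in convex domains. For nonnegative solutions,
convexity is unnecessary thanks to the Liouville theorem of
Quittner \cite{Qu21}. At $p=p_S$ type II blow-up can occur \cite{Sc12};
see \cite[Section 23]{QS19} for more background.
The general subcritical case was settled by
Miura--Takahashi--Zhanpeisov \cite[Theorem 1.1]{MTZ25}.
Our purpose is to give a much simpler proof of their result.

\begin{theorem}\label{th:main}
Assume that $n\geq1$, $1<p<p_S$ and $0<\alpha<1$, and that
$\Omega\subset\R^n$ is a uniformly $C^{2+\alpha}$ domain.
Every classical solution $u$ of \eqref{eq:main} with finite maximal
existence time $T$ satisfies
\[
	\sup_{0<t<T}(T-t)^\frac{1}{p-1}\|u(\cdot,t)\|_{L^\infty(\Omega)}<\infty.
\]
Moreover, the upper limit of
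$(T-t)^{1/(p-1)}\|u(\cdot,t)\|_{L^\infty(\Omega)}$ as $t\to T$
is bounded by a constant depending only on $n$ and $p$.
\end{theorem}

The last assertion comes out of our argument at no extra cost.
Together with Mizoguchi--Souplet \cite{MS19}, the theorem gives the
blow-up of the critical norm \cite[Corollary 1.2]{MTZ25}. It has also
been used to rule out blow-up on the boundary \cite{HTZ26,To26}.

The proof in \cite{MTZ25}, the only earlier one that we know, has two
long parts. In the first, the boundary term in the derivative of the
Giga--Kohn energy is controlled by the covering and absorption method of
Blatt--Struwe \cite{BS15}. In the second, integrability is improved step
by step through interpolation and maximal regularity, following
\cite{CL84,Qu99,GMS04,GMS04s}. We avoid both parts by making more use of
the inequality
\begin{equation}\label{eq:gamma}
	\gamma:=\frac{p+1}{p-1}-\frac{n}{2}>0,
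\end{equation}
which is equivalent to $p<p_S$.

Our first step is a scale invariant Morrey estimate for $u_t$ and $u$
(Proposition \ref{pro:morrey}). The boundary term of Giga--Kohn arises
because their multiplier contains $(x-a)\cdot\nabla u$, which does not
vanish on $\partial\Omega$. We multiply the equation only by $u_t\phi$
and $u\phi_t$, which do vanish there. The resulting errors can be absorbed
if $\phi$ is a wide Gaussian that decreases in time,
and \eqref{eq:gamma} allows us to choose such a weight without losing the
scaling. In the second step (Proposition \ref{pro:record}), we rescale
$u$ to have maximum $1$ and apply the Morrey estimate with two different
radii. If the remaining lifetime were long, the rescaled solution would
be both nearly stationary and small on time average, which the maximum
principle forbids.

Several ingredients are borrowed. The use of a Gaussian weighted energy
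together with an $L^2$ identity is due to Giga--Kohn \cite{GK87}.
Morrey estimates have been derived from their monotonicity formula and its
variants in \cite{CDZ07,BS15,So17}; for $p=p_S$ and $\Omega=\R^n$, one of
the same form as ours is \cite[Lemma 2.2]{MTZh26}.
Weights with $|\nabla\phi|^2\leq -c\phi\phi_t$ are classical in the
linear theory \cite{Ar67,Gr94}, and absorbing lower order terms into the
nonlinearity is the usual device of the test function method \cite{MP01}.
That a rescaled solution is nearly stationary was exploited in
\cite{Gi86,GK87,Qu16}, where one concludes by an elliptic Liouville
theorem for positive solutions. Our contribution is the choice of the
weight, and the observation that the Morrey estimate can take the place
of the Liouville theorem.

Section \ref{sec:morrey} contains the Morrey estimate, and
Section \ref{sec:rate} deduces Theorem \ref{th:main} from it.

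\section{Morrey estimate via a weighted energy}\label{sec:morrey}
From now on, $u$ is as in Theorem \ref{th:main}, and $C$ denotes positive
constants depending only on $n$ and $p$. We write $\|\cdot\|_\infty$
for the supremum norm in space and $B_r(a)$ for the open ball with center
$a$ and radius $r$. We use the standard regularity of classical solutions
before the blow-up time (see \cite[Section 5.1]{Lu95}):
for all $0<T_1<T_2<T$,
\begin{equation}\label{eq:reg}
\left\{
\begin{aligned}
	&u\mbox{ is bounded on }\Omega\times(0,T_2],\\
	&u,\ \nabla u,\ \nabla^2u,\ u_t\mbox{ are bounded and continuous on }
	\overline{\Omega}\times[T_1,T_2].
\end{aligned}
\right.
\end{equation}
This section is devoted to the following estimate.

\begin{proposition}\label{pro:morrey}
There exists $t_*\in(3T/4,T)$ such that
\begin{equation}\label{eq:morrey}
	\int_{t_1-r^2}^{t_1}\int_{\Omega\cap B_r(a)}
	\left(u_t^2+\frac{|u|^{p+1}}{r^2}\right)dxdt\leq Cr^{-2\gamma}
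\end{equation}
for all $a\in\R^n$, $t_*\leq t_1<T$ and $0<r<\sqrt{T-t_1}$.
\end{proposition}

We begin by defining the weight. Put $b:=(p-1)/(4(p+1))\in(0,1/4)$, and
fix $a\in\R^n$, $r>0$ and $0<\tau<T$. For $x\in\R^n$ and $t<\tau$, set
\[
	s:=\tau-t,\qquad z:=\frac{b|x-a|^2}{8s},\qquad
	h(s):=\frac{s^{2\gamma}}{(s+r^2)^{3\gamma/2}},
\]
and
\[
	\phi:=h(s)e^{-z},\qquad \psi:=-\phi_t,\qquad
	H:=\frac{\psi}{\phi}+\frac{|\nabla\psi|^2}{\psi^2}.
\]
The factor $h$ is increasing, and it is designed so that the scale
invariant power $s^\gamma$ lies strictly between its behavior
$s^{2\gamma}$ near zero and its behavior $s^{\gamma/2}$ near infinity.

\begin{lemma}\label{lem:weight}
For $x\in\R^n$ and $t<\tau$, we have
\begin{equation}\label{eq:point}
	\psi\geq\frac{\gamma}{2s}\phi>0,\qquad
	|\nabla\phi|^2\leq\frac{b}{2}\phi\psi.
\end{equation}
In addition,
\begin{equation}\label{eq:error}
	\int_{-\infty}^\tau\int_{\R^n}H^\frac{p+1}{p-1}\psi\,dxdt
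	\leq Cr^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\[
	\psi=\frac{g+z}{s}\phi,\qquad
	g:=\frac{sh'(s)}{h(s)}=2\gamma-\frac{3\gamma}{2}\frac{s}{s+r^2}
	\in\left[\frac{\gamma}{2},2\gamma\right],\qquad
	|\nabla z|^2=\frac{bz}{2s}.
\]
Since $\nabla\phi=-\phi\nabla z$, both inequalities in \eqref{eq:point}
follow. Next, $\nabla\psi/\psi=((g+z)^{-1}-1)\nabla z$ and
$g+z\geq\gamma/2$, so that $H\leq C(1+z)/s$. Hence, by \eqref{eq:gamma},
\[
	\int_{\R^n}H^\frac{p+1}{p-1}\psi\,dx
	\leq Ch(s)s^{-1-\frac{p+1}{p-1}}
	\int_{\R^n}(1+z)^\frac{2p}{p-1}e^{-z}dx
	\leq Ch(s)s^{-1-\gamma}.
\]
The substitution $s=r^2\xi$ yields
\[
	\int_0^\infty h(s)s^{-1-\gamma}ds
	=r^{-\gamma}\int_0^\infty\frac{\xi^{\gamma-1}}{(1+\xi)^{3\gamma/2}}d\xi,
\]
and the last integral converges because $\gamma>0$.
This proves \eqref{eq:error}.
\end{proof}

We now consider the energy
\[
	E(t):=\int_\Omega
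	\left(\frac{|\nabla u|^2}{2}-\frac{|u|^{p+1}}{p+1}\right)\phi\,dx,
	\qquad 0<t<\tau.
\]

\begin{lemma}\label{lem:energy}
The function $E$ is of class $C^1$ on $(0,\tau)$, and
\begin{equation}\label{eq:energy}
	E'(t)+\frac12\int_\Omega u_t^2\phi\,dx
	+\frac{b}{2}\int_\Omega|u|^{p+1}\psi\,dx
	\leq C\int_\Omega H^\frac{p+1}{p-1}\psi\,dx.
\end{equation}
\end{lemma}

\begin{proof}
All integrals in this proof are taken over $\Omega$.
Multiplying the equation by $u_t\phi$ and by $u\psi$ and integrating by
parts, we obtain
\begin{gather}
	\label{eq:id1}
	E'=-\int u_t^2\phi-\int u_t\nabla u\cdot\nabla\phi
	-\int\left(\frac{|\nabla u|^2}{2}-\frac{|u|^{p+1}}{p+1}\right)\psi,\\
	\label{eq:id2}
	\int(|\nabla u|^2-|u|^{p+1})\psi
	=-\int(uu_t\psi+u\nabla u\cdot\nabla\psi).
\end{gather}
These computations are justified by \eqref{eq:reg}, the Dirichlet
condition and the Gaussian decay of the weights. No information on
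$\nabla u_t$ is needed for \eqref{eq:id1}. Indeed, as $u(t')-u(t)$
vanishes on $\partial\Omega$,
\[
\begin{aligned}
	&\int\left(|\nabla u(t')|^2-|\nabla u(t)|^2\right)\phi(t)\\
	&\qquad=-\int(u(t')-u(t))\,
	\nabla\cdot\big(\phi(t)\nabla(u(t')+u(t))\big),
\end{aligned}
\]
and we may divide by $t'-t$ and let $t'\to t$ by dominated convergence.
The right-hand side of \eqref{eq:id1} is continuous in $t$,
so $E\in C^1$.

By the definition of $b$,
\[
	\frac{|\nabla u|^2}{2}-\frac{|u|^{p+1}}{p+1}
	=b(|\nabla u|^2+|u|^{p+1})
	+\left(\frac12-b\right)(|\nabla u|^2-|u|^{p+1}).
\]
We insert this into \eqref{eq:id1} and use \eqref{eq:id2} to get
\begin{equation}\label{eq:id3}
\begin{aligned}
	&E'+\int u_t^2\phi+b\int(|\nabla u|^2+|u|^{p+1})\psi\\
	&\qquad=-\int u_t\nabla u\cdot\nabla\phi
	+\left(\frac12-b\right)\int(uu_t\psi+u\nabla u\cdot\nabla\psi).
\end{aligned}
\end{equation}
Young's inequality and, in the first line, \eqref{eq:point} give
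\[
\begin{aligned}
	|u_t\nabla u\cdot\nabla\phi|
	&\leq\frac14u_t^2\phi+|\nabla u|^2\frac{|\nabla\phi|^2}{\phi}
	\leq\frac14u_t^2\phi+\frac{b}{2}|\nabla u|^2\psi,\\
	|uu_t\psi|
	&\leq\frac14u_t^2\phi+u^2\frac{\psi^2}{\phi},\\
	|u\nabla u\cdot\nabla\psi|
	&\leq\frac{b}{2}|\nabla u|^2\psi
	+\frac{1}{2b}u^2\frac{|\nabla\psi|^2}{\psi}.
\end{aligned}
\]
Since $0<b<1/4$, it follows from \eqref{eq:id3} that
\[
	E'+\frac12\int u_t^2\phi+b\int|u|^{p+1}\psi
	\leq\frac{1}{2b}\int u^2H\psi.
\]
Finally, $u^2H/(2b)\leq(b/2)|u|^{p+1}+CH^{(p+1)/(p-1)}$ by Young's
inequality, and \eqref{eq:energy} follows.
\end{proof}

The proposition is obtained by integrating \eqref{eq:energy} once.

\begin{proof}[Proof of Proposition \ref{pro:morrey}]
Put $A:=T^{(n+\gamma)/2}\|\nabla u(\cdot,T/2)\|_\infty^2$, and choose
$t_*\in(3T/4,T)$ such that $A(T-t_*)^{\gamma/2}\leq1$.
Let $a$, $t_1$ and $r$ be as in the statement, and take
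$\tau:=t_1+r^2<T$. Since $r^2<T-t_*<T/4$, we have $A\leq r^{-\gamma}$
and $t_1-r^2>T/2$.

The bound $h(s)\leq s^{\gamma/2}$ gives
$\int_{\R^n}\phi\,dx\leq Cs^{(n+\gamma)/2}$. This has two consequences.
First, $E(T/2)\leq CA\leq Cr^{-\gamma}$. Second, $E(t)\to0$ as
$t\to\tau$, because $u$ and $\nabla u$ are bounded on
$\Omega\times[T/2,\tau]$. Integrating \eqref{eq:energy} over
$(T/2,\tau)$ and using \eqref{eq:error}, we therefore find
\[
	\int_{T/2}^\tau\int_\Omega
	\left(u_t^2\phi+|u|^{p+1}\psi\right)dxdt\leq Cr^{-\gamma}.
\]
On $B_r(a)\times(t_1-r^2,t_1)$ we have $r^2<s<2r^2$ and $z\leq1$.
Hence $\phi\geq r^\gamma/C$ there, and $\psi\geq r^{\gamma-2}/C$ by
\eqref{eq:point}. This proves \eqref{eq:morrey}.
\end{proof}

\section{Exclusion of type II blow-up}\label{sec:rate}
Let $t_*$ be given by Proposition \ref{pro:morrey}. We first prove the
type I bound at the times when $\|u(\cdot,t)\|_\infty$ is at least as
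large as all its earlier values.

\begin{proposition}\label{pro:record}
Suppose that $t_*\leq t_1<T$, that $M:=\|u(\cdot,t_1)\|_\infty>0$ and that
$|u|\leq M$ in $\Omega\times(0,t_1]$. Then $(T-t_1)M^{p-1}\leq C$.
\end{proposition}

\begin{proof}
Set $\lambda:=M^{-(p-1)/2}$ and $L:=\sqrt{T-t_1}/\lambda$.
We have to show that $L\leq C$, so we may assume $L>1$. The function
\[
	v(y,\sigma):=\lambda^\frac{2}{p-1}u(\lambda y,t_1+\lambda^2\sigma),
	\qquad y\in D:=\lambda^{-1}\Omega,\quad -L^2\leq\sigma\leq0,
\]
is well defined because $t_1>3T/4$. It solves
$v_\sigma=\Delta v+|v|^{p-1}v$, vanishes on $\partial D$, and satisfies
$|v|\leq1$ and $\|v(\cdot,0)\|_\infty=1$.
Since $2\gamma=4/(p-1)+2-n$, the estimate \eqref{eq:morrey} with
$r=\lambda R$ becomes
\begin{equation}\label{eq:morreyv}
	\int_{-R^2}^0\int_{D\cap B_R(a)}
	\left(v_\sigma^2+\frac{|v|^{p+1}}{R^2}\right)dyd\sigma
	\leq CR^{-2\gamma}
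\end{equation}
for all $a\in\R^n$ and $0<R<L$.
Let $f$ be the extension of $|v(\cdot,-1/2)|$ by zero, which is bounded
and continuous on $\R^n$. We estimate
\[
	N:=\sup_{a\in\R^n}\int_{B_1(a)}f\,dy
\]
from below and from above.

For the lower bound, let
$G_\sigma(y):=(4\pi\sigma)^{-n/2}e^{-|y|^2/(4\sigma)}$.
Because $|v|\leq1$, the two functions
$\pm v-G_{\sigma+1/2}*f-(\sigma+1/2)$ are bounded subsolutions of the heat
equation in $D\times(-1/2,0]$. They are continuous up to the parabolic
boundary and nonpositive on it. By the maximum principle for bounded
subsolutions, they are nonpositive at $\sigma=0$, and so
\[
	1=\|v(\cdot,0)\|_\infty\leq\|G_{1/2}*f\|_\infty+\frac12.
\]
For $\eta\in B_1(y)$ we have $|\eta|^2\leq2|y|^2+2$, whence
$G_{1/2}(y)\leq C\int_{B_1(y)}e^{-|\eta|^2/4}d\eta$.
Fubini's theorem now gives $\|G_{1/2}*f\|_\infty\leq CN$. Thus,
\begin{equation}\label{eq:lower}
	1\leq CN.
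\end{equation}

For the upper bound, let $1\leq R<L$, $a\in\R^n$ and
$Q:=(D\cap B_1(a))\times(-R^2,0)$. For $(y,\sigma)\in Q$,
\[
	f(y)\leq|v(y,\sigma)|+\int_{-R^2}^0|v_\sigma(y,\sigma')|\,d\sigma'.
\]
We integrate in $y$, average in $\sigma$ and apply H\"older's inequality
with $|Q|\leq CR^2$:
\[
\begin{aligned}
	\int_{B_1(a)}f\,dy
	&\leq\frac{1}{R^2}\iint_Q|v|+\iint_Q|v_\sigma|\\
	&\leq C\left(\frac{1}{R^2}\iint_Q|v|^{p+1}\right)^\frac{1}{p+1}
	+CR\left(\iint_Qv_\sigma^2\right)^\frac12.
\end{aligned}
\]
To the first term we apply \eqref{eq:morreyv} with radius $R$.
To the second we apply it with a radius $R'\in(R,L)$,
and then we let $R'\to L$. Combining the result with \eqref{eq:lower},
we find $C_1\geq1$ depending only on $n$ and $p$ such that
\begin{equation}\label{eq:final}
	1\leq C_1\left(R^{-\frac{2\gamma}{p+1}}+RL^{-\gamma}\right)
	\qquad\mbox{ for all }1\leq R<L.
\end{equation}

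Define $R_0>1$ by $C_1R_0^{-2\gamma/(p+1)}=1/2$, which is possible since
$\gamma>0$. Either $L\leq R_0$, or \eqref{eq:final} applies with $R=R_0$
and gives $L^\gamma\leq2C_1R_0$. In both cases $L\leq C$.
\end{proof}

It remains to pass to arbitrary times.

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $m(t):=\|u(\cdot,t)\|_\infty$. By \eqref{eq:reg}, the function $m$
is continuous on $(0,T)$ and $M_*:=\sup_{0<t\leq t_*}m(t)$ is finite.
Suppose that $m(t)>M_*$ for some $t<T$. Then $t>t_*$, and we can take
$t_1\in[t_*,t]$ at which $m$ attains its maximum over $[t_*,t]$.
Since $m(t_1)\geq m(t)>M_*$, Proposition \ref{pro:record} applies to
$t_1$ and yields
\[
	(T-t)m(t)^{p-1}\leq(T-t_1)m(t_1)^{p-1}\leq C.
\]
Consequently,
\[
	\|u(\cdot,t)\|_{L^\infty(\Omega)}
	\leq\max\left\{M_*,\,C(T-t)^{-\frac{1}{p-1}}\right\}
	\qquad\mbox{ for all }0<t<T.
\]
As $C$ depends only on $n$ and $p$, both assertions of the theorem follow.
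\end{proof}

\begin{remark}
The geometry of $\partial\Omega$ plays no role above; its smoothness
serves only to provide \eqref{eq:reg} and to integrate by parts.
On the other hand, both steps require $\gamma>0$. Our argument therefore
does not recover the quasi-monotonicity formula
\cite[Proposition 2.1]{MTZ25}, which holds for every $p>1$.
\end{remark}

\end{document}
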